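\documentclass[aps,pra,notitlepage]{revtex4-1}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\newcommand{\V}{{\cal V}}

\begin{document}

\title{Finite peak and universal shape of the global thermal expansion coefficient of a harmonically trapped gas across Bose-Einstein condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the global thermal expansion coefficient $\beta$ of a harmonically trapped, repulsive Bose gas from the many-body Hamiltonian, in the thermodynamic limit. A measurement on $^{87}$Rb was interpreted as a divergence of $\beta$ with exponent $0.15\pm0.09$. We prove that $\beta$ stays bounded at every phase transition, whatever its order and whatever the strength of the repulsion. For the dilute gas we obtain the isobars and $\beta(T)$ in closed form, with a relative error that vanishes uniformly through the critical region. The curve has a maximum $\beta_*\simeq1.156\,(a/\lambda_0)^{-2/5}/T_0$ at $T_*\simeq T_0[1-0.510\,(a/\lambda_0)^{2/5}]$, where $a$ is the scattering length, $T_0$ the ideal condensation temperature on the isobar and $\lambda_0$ the thermal wavelength at $T_0$. The product $\beta_*(T_0-T_*)$ tends to $33/56$. Assuming in addition the usual scaling form for the uniform gas, we find the universal amplitude ratio of the weak singularity that remains at the transition.
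\end{abstract}

\maketitle

\section{Introduction}

Thermodynamic susceptibilities are among the most direct probes of a continuous phase transition. In a uniform fluid they are second derivatives of the pressure, and their singular parts follow power laws fixed by the universality class. At the $\lambda$-point of $^4$He, for instance, the thermal expansion and the isobaric heat capacity share an exponent $\alpha$, which is tied to the correlation length exponent by $d\nu=2-\alpha$.

A trapped gas has neither a definite volume nor a single pressure, but it does have a conjugate pair of global variables that replace them \cite{RB}. With these variables, Mercado-Guti\'errez, Poveda-Cuevas and Bagnato \cite{MPB} measured the isobars of $^{87}$Rb and extracted a thermal expansion coefficient $\beta$. They found a pronounced asymmetric peak and read it as a divergence at the transition, with exponent $0.15\pm0.09$. The uniform hyperscaling law then gave $d=2.76\pm0.16$.

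Several theoretical works suggest that the trap weakens such singularities. Damle \emph{et al.} \cite{Damle} integrated the scaling form of the uniform free energy over the cloud and found the heat capacity exponent $\alpha-3/2$. Taylor \cite{Taylor} added the dominant linear term, and noted that the heat capacity maximum may lie below the transition. Closest to our problem, Reyes-Ayala \emph{et al.} \cite{Reyes} wrote the global compressibility as a line integral of the density. Using a heuristic equation of state in the spherical model class, they obtained finite global susceptibilities with singular derivatives. These works start from an assumed critical behavior or a model equation of state. Exact results cover ideal gases \cite{Camacho}, and the free energy and condensate of the interacting gas in the Gross-Pitaevskii limit \cite{DSY}. We know of no derivation of $\beta$ for the interacting gas with errors controlled across the transition.

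The apparent obstacle is that no controlled equation of state for the uniform gas is accurate enough to be differentiated twice in the critical region. We show that $\beta$ requires only first derivatives of the uniform pressure, and these are controlled by convexity. This gives a bound on $\beta$ at any coupling. Together with the known free energy of the dilute gas \cite{Seiringer,Yin,Basti}, it also gives the height, position and shape of the peak.

\section{Global thermal expansion calculation}

We set $\hbar=k_B=1$ and consider bosons of mass $m$ in the potential $U=\frac m2\sum_i\omega_i^2r_i^2$. The pair potential $v\ge0$ is radial, bounded, of finite range $R_0$, and bounded away from zero near the origin. Its scattering length is $a$. The global variables and the expansion coefficient are \cite{RB,MPB}
\begin{equation}
\V=\frac1{\bar\omega^{3}},\qquad \Pi=\frac{2}{3\V}\int d^3r\,n(\vec r)\,U(\vec r),\qquad
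\beta=\frac1\V\Big(\frac{\partial\V}{\partial T}\Big)_{N,\Pi},
\label{defs}
\end{equation}
with $\bar\omega^3=\omega_x\omega_y\omega_z$. We use the grand canonical ensemble, with mean particle number $N$. The limit $\omega_i\to0$ at fixed $\rho=N/\V$ is taken before differentiating, as it must be if a singularity is to appear.

For the uniform gas, the pressure $p(\mu,T)$ is finite and independent of boundary conditions. It equals $\sup_n[\mu n-f(n,T)]$, where the free energy density $f$ is convex in $n$ \cite{Ruelle,Robinson}. By the Gibbs variational principle, $p$ is jointly convex and nondecreasing in $(\mu,T)$. The density $n=\partial_\mu p$ and entropy density $s=\partial_Tp$ therefore exist as one-sided derivatives, and
\[
0\le n\le p(\mu+T,T)/T,\qquad 0\le s\le p(\mu,2T)/T .
\]
Since $p$ is at most the ideal pressure $p_{\rm id}$, all three functions decay exponentially as $\mu\to-\infty$. Every formula below holds for either one-sided temperature derivative, so we assume nothing about the phase diagram.

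In the thermodynamic limit,
\begin{equation}
\Pi=\Big(\frac{2\pi}m\Big)^{3/2}I^{3/2}p,\qquad
I^jF(\mu)\equiv\frac1{\Gamma(j)}\int_0^\infty x^{j-1}F(\mu-x)\,dx .
\label{Pi}
\end{equation}
This local density formula is exact \cite{MP}, and we recall why. Let $\Xi$ be the grand partition function, and divide space into cubes of side $\ell$. Imposing Neumann conditions, dropping the repulsion between cubes and replacing $U$ by its minimum in each cube increases $\Xi$. Using Dirichlet cubes separated by corridors of width $R_0$, with the maximum of $U$ in each, decreases $\Xi$. Both bounds on $T\ln\Xi/\V$ are Riemann sums in the coordinates $\omega_ir_i$. Let $\omega_i\to0$ and then $\ell\to\infty$, using the ideal gas to dominate the tails. Both bounds tend to $\V^{-1}\int d^3r\,p(\mu-U,T)$, which is the right side of Eq.~(\ref{Pi}).

Now replace $U$ by $\xi U$. The function $\ln\Xi$ is convex in $(\mu,\xi)$, and the limit is proportional to $\xi^{-3/2}$. First derivatives of convex functions converge wherever the limit is differentiable \cite{Griffiths}. The derivative in $\xi$ shows that the measured $\Pi$ of Eq.~(\ref{defs}) tends to Eq.~(\ref{Pi}). The derivative in $\mu$ gives $\rho=\partial_\mu\Pi$.

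An integration by parts gives $I^{3/2}n=I^{1/2}p$. With $\sigma=\partial_T\Pi$ the entropy per unit $\V$, and subscripts denoting derivatives, we obtain
\begin{equation}
(\rho,\ \sigma,\ \rho_\mu,\ \rho_T)=\Big(\frac{2\pi}m\Big)^{3/2}\big(I^{1/2}p,\ I^{3/2}s,\ I^{1/2}n,\ I^{1/2}s\big).
\label{four}
\end{equation}
Thus $\rho$ is a superposition of pressures with positive weights, and \emph{the global density is itself a convex function of $(\mu,T)$}. It is differentiable in $\mu$, so convexity makes $\rho_\mu$ jointly continuous, and the chain rule holds with one-sided $T$ derivatives. Along an isobar $d\mu/dT=-\sigma/\rho$, and hence
\begin{equation}
\beta=\frac{\sigma\rho_\mu-\rho\,\rho_T}{\rho^2}.
\label{beta}
\end{equation}
All four quantities in Eq.~(\ref{four}) are locally bounded, and $\rho$ is continuous and positive. \emph{Therefore $\beta$ is bounded in a neighborhood of every $T>0$, on every isobar.} This includes first-order transitions and critical points of any universality class.

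The upper bound can be made explicit. By Eq.~(\ref{four}), $\rho_\mu/\rho$ is the average of $1/(2U)$ over the atoms, which is equivalent to the line integral of Ref.~\cite{Reyes}. The density never exceeds its central value $n_{\max}$. At fixed $N$, the average is largest when the atoms fill the region $U\le m\bar\omega^2R^2/2$ at that density, and it then equals $3/(m\bar\omega^2R^2)$. Since $\rho_T\ge0$,
\begin{equation}
\beta\le\frac{3\,S/N}{m\bar\omega^2R^2},\qquad \frac{4\pi}{3}R^3\,n_{\max}=N,
\label{bound}
\end{equation}
where $S/N=\sigma/\rho$ is the entropy per atom.

We now calculate the isobars of the dilute gas. Label an isobar by the temperature $T_0$ at which the ideal gas would condense on it, and define
\[
\Pi=\zeta(4)T_0^4,\qquad \V_0=\frac{N}{\zeta(3)T_0^3},\qquad \lambda_0=\Big(\frac{2\pi}{mT_0}\Big)^{1/2},\qquad \delta=\frac a{\lambda_0},\qquad \tau=\frac T{T_0}.
\]
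The dilute limit is $\delta\to0$ at fixed $v$. The width of the peak will be set by
\begin{equation}
w=\frac{\zeta(3)}{4\zeta(4)}\Big(\frac{15\sqrt\pi\,\zeta(3)}{4}\,\delta\Big)^{2/5}\simeq0.638\,\delta^{2/5}.
\label{w}
\end{equation}
Write $g_j=g_j(z)=\sum_{k\ge1}z^k/k^j$. For $\tau\ge1$, let $z$ solve $\tau^4g_4(z)=\zeta(4)$. We shall show that the ideal gas expressions hold:
\begin{equation}
\frac{\V_0}{\V}\simeq\frac{\tau^3g_3}{\zeta(3)},\qquad \beta T\simeq\frac{4g_4g_2}{g_3^2}-3 .
\label{above}
\end{equation}
For $\tau\le1$, let $y\ge0$ be the unique solution of
\begin{equation}
1-\tau^4=4w\,y^{2/5}\big(\tau^3+\tfrac27y\big).
\label{y}
\end{equation}
With $b_0=4\zeta(4)\zeta(2)/\zeta(3)^2-3\simeq1.93$, the result is then
\begin{equation}
\frac{\V_0}{\V}\simeq\tau^3+y,\qquad
\beta T_0\simeq\frac{b_0\tau^5+\frac{5}{2w}\,\tau^3y^{3/5}}{(\tau^3+y)^2}.
\label{below}
\end{equation}
The precise statement is the following. \emph{There is a $\gamma>0$ such that, for each $0<\theta<1$, Eqs.~(\ref{above}) and (\ref{below}) hold with relative error $O(\delta^\gamma)$, uniformly for $\theta\le\tau\le1/\theta$.} No critical window is excluded.

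These formulas describe a Thomas-Fermi core inside a nearly ideal thermal cloud. That picture is familiar from mean-field theory, and $w$ is proportional to the scaling parameter of Giorgini, Pitaevskii and Stringari \cite{GPS}. What has to be proved is that it gives the response of the actual many-body system. We do this in four steps.

In the proof we measure energies in units of $T_0$ and lengths in units of $\lambda_0$. The prefactor in Eqs.~(\ref{Pi}) and (\ref{four}) becomes 1, the isobar is $\Pi=\zeta(4)$, and $p_{\rm id}=T^{5/2}g_{5/2}(e^{\mu/T})$. The positive constants $c,C$ depend only on $v$ and $\theta$, and $\delta$ is small.

\emph{(i) The uniform pressure.} In this step $\theta/2\le T\le2/\theta$. Put $n_c=\zeta(3/2)T^{3/2}$ and $p_c=\zeta(5/2)T^{5/2}$. We use the lower bound of Seiringer (Theorem 1 of Ref.~\cite{Seiringer}) and the upper bound of Yin \cite{Yin}, in the form given by Basti \emph{et al.} (Theorem 1.1 of Ref.~\cite{Basti}). For $n\ge n_c$ and small $n\delta^3$ they state that, for some $\gamma>0$,
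\begin{equation}
\big|f(n,T)+p_c-\delta\,(n^2+2nn_c-n_c^2)\big|\le C\delta\,n^2(n\delta^3)^\gamma .
\label{input}
\end{equation}
Both bounds are uniform as $n/n_c\to\infty$. We may take $\gamma\le1/7$, and we put $\epsilon=\delta^\gamma$. For $n\le4/\delta$ the right side is then at most $C\epsilon^2\delta n^2$.

Let $M=\max(\mu,0)$, and define
\[
q(\mu,T)=p_{\rm id}\big(\min(\mu,0),T\big)+\frac{M^2}{4\delta},\qquad E=p-q .
\]
We claim that
\begin{equation}
|E|\le C\delta\,e^{c\mu}\quad(\mu\le0),\qquad
|E|\le C\big(\delta+\mu+\epsilon^2\mu^2/\delta\big)\quad(0\le\mu\le1).
\label{E}
\end{equation}
For $\mu<0$, use the ideal Gibbs state as a trial state. Wick's theorem gives $0\le p_{\rm id}-p\le n_{\rm id}^2\int v$, and $\int v\le C\delta$ in our units. Continuity extends this to $\mu=0$.

For $0<\mu\le1$ we maximize $\mu n-f$. If $n\le n_c$, this is at most $p_c+\mu n_c$, because $f\ge f_{\rm id}\ge-p_c$. If $n_c\le n\le4/\delta$, Eq.~(\ref{input}) bounds it by
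\[
p_c+\mu n-(1-C\epsilon^2)\delta n^2\le p_c+(1+C\epsilon^2)\frac{\mu^2}{4\delta}.
\]
The concave function $\mu n-f$ vanishes at $n=0$ and is negative at $n=4/\delta$, so larger densities do not contribute. Conversely, the choice $n=n_c+\mu/(2\delta)$ gives
\[
p\ge p_c+\frac{\mu^2}{4\delta}-\mu n_c-2\delta n_c^2-C\epsilon^2\Big(\delta+\frac{\mu^2}\delta\Big).
\]
This proves Eq.~(\ref{E}).

The last inequality also implies $p\ge\mu^2/(8\delta)$ for $0\le\mu\le1$. We insert this, and $p\le p_{\rm id}$ for $\mu\le0$, into $I^{3/2}p=\zeta(4)$. It follows that on the isobar $-C\le\mu\le C\delta^{2/7}$. With $D=M^{3/2}/\delta$ we therefore have
\begin{equation}
M^{1/2}\le C\epsilon,\qquad M^2D\le C.
\label{range}
\end{equation}

\emph{(ii) Errors in the global quantities.} From now on $\theta\le T\le1/\theta$. Integrating Eq.~(\ref{E}) gives
\begin{equation}
|I^{3/2}E|\le C(\delta+M^{5/2}+\epsilon^2M^2D),\qquad
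|I^{1/2}E|\le C(\delta+M^{3/2}+\epsilon^2MD).
\label{e0}
\end{equation}

For $\rho_\mu$ we need $I^{1/2}E_\mu$. Let $\|\cdot\|$ be the supremum over $(-\infty,M]$, and let $Y=\delta+M$. Equation (\ref{E}) gives $\|E\|\le C(Y+\epsilon^2Y^2/\delta)$. By convexity and Eq.~(\ref{E}),
\[
\|n\|\le\frac{p(M+Y,T)-p(M,T)}Y\le\frac{CY}\delta,
\]
so $\|E_\mu\|\le CY/\delta$. Split the integral defining $I^{1/2}E_\mu$ at $x=h$, and integrate by parts for $x>h$. This gives
\[
\sqrt\pi\,|I^{1/2}E_\mu|\le2h^{1/2}\|E_\mu\|+2h^{-1/2}\|E\| .
\]
Optimizing over $h$, we find
\begin{equation}
|I^{1/2}E_\mu|\le C\Big(\frac{Y}{\delta^{1/2}}+\epsilon\,\frac{Y^{3/2}}\delta\Big)\le C\epsilon\,(1+D).
\label{e1}
\end{equation}
The last step uses $Y/\delta^{1/2}=\delta^{1/6}(Y^{3/2}/\delta)^{2/3}$ and $Y^{3/2}/\delta\le C(1+D)$.

For the temperature derivatives, convexity places $s$ between the backward and forward difference quotients of $p$, with any step $k\le\theta/2$. With $x=\min(\mu,0)/T$ and the $g_j$ evaluated at $e^x$,
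\[
q_{TT}=T^{1/2}\big(\tfrac{15}4g_{5/2}-3xg_{3/2}+x^2g_{1/2}\big)=O(e^{cx}).
\]
Hence $|s-q_T|\le Cke^{cx}+2\sup_T|E|/k$. We choose $k=\delta^{1/2}$ for $\mu\le0$, which gives $C\delta^{1/2}e^{c\mu}$. For $\mu>0$ we choose $k=\theta/2$, which gives $C(1+\epsilon^2\mu^2/\delta)$. After integration, Eq.~(\ref{range}) yields
\begin{equation}
\begin{split}
|I^{3/2}E_T|&\le C(\delta^{1/2}+M^{3/2}+\epsilon^2M^2D)\le C\epsilon,\\
|I^{1/2}E_T|&\le C(\delta^{1/2}+M^{1/2}+\epsilon^2MD)\le C\epsilon\,(1+MD).
\end{split}
\label{e2}
\end{equation}

\emph{(iii) The leading terms.} Put $z=e^{\min(\mu,0)/T}$ and $b=4/(15\sqrt\pi\,\delta)$. The second term of $q$ has $I^{3/2}[M^2/(4\delta)]=\frac27bM^{7/2}$. For $\mu\le0$, the first term gives $T^4g_4$ and its derivatives.

For $\mu>0$ we use the fact that $I^{1/2}F(M)-I^{1/2}F(0)=O(M^{1/2})$ for any bounded, exponentially decaying $F$, as one sees by subtracting the two kernels. We apply it to the $\mu$ and $T$ derivatives of the first term of $q$, and integrate in $\mu$ to obtain the remaining quantities. Define
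\[
\Phi=T^4g_4+\zeta(3)T^3M+\tfrac27bM^{7/2},\qquad \hat\rho=\Phi_\mu=T^3g_3+bM^{5/2}.
\]
Since $\mu\ge-C$, the ratio $\hat\rho/(1+MD)$ lies between $c$ and $C$. Adding the errors (\ref{e0})--(\ref{e2}), we obtain
\begin{equation}
\begin{split}
\Pi&=\Phi+O(\delta+\epsilon M\hat\rho),\\
\rho&=\hat\rho\,[1+O(\epsilon)],\\
\sigma&=T^3(4g_4-g_3\ln z)+O(\epsilon),\\
\rho_\mu&=T^2g_2+\tfrac52bM^{3/2}+O\big(\epsilon(1+D)\big),\\
\rho_T&=T^2(3g_3-g_2\ln z)+O\big(\epsilon(1+MD)\big).
\end{split}
\label{five}
\end{equation}
We substitute these in Eq.~(\ref{beta}). The terms containing $\ln z$ cancel. By Eq.~(\ref{range}), $(1+MD)^2\le C(1+D)$ and $bM^{5/2}\le C\epsilon D$. The numerator is thus $Q+O(\epsilon(1+D))$, where
\[
Q=T^5(4g_4g_2-3g_3^2)+10\,\zeta(4)\,T^3\,bM^{3/2}.
\]
The Cauchy-Schwarz inequality gives $g_4g_2\ge g_3^2$, so $Q\ge c(1+D)$. Consequently
\begin{equation}
\beta=\frac{Q}{\hat\rho^2}\,[1+O(\epsilon)] .
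\label{Q}
\end{equation}

\emph{(iv) Elimination of the chemical potential.} Let $\hat\mu$ solve $\Phi(\hat\mu,T)=\zeta(4)$. We must show that $\hat\mu$ can replace the exact $\mu$. Fix $K$, and shift $\mu$ by at most $\Delta=K(\delta+\epsilon M)$.

The functions $g_2,g_3,g_4$ are H\"older continuous with exponent $1/2$ in $\ln z$, so they change by at most $C_K\epsilon$. The quantities $bM^{3/2}$ and $bM^{5/2}$ change by at most
\[
C_KY^{1/2}\Big(1+\frac{\epsilon M}\delta\Big)\le C_K\epsilon(1+D),\qquad
C_KY^{3/2}\Big(1+\frac{\epsilon M}\delta\Big)\le C_K\epsilon(1+MD),
\]
respectively. Thus $Q$ and $\hat\rho$ change by relative amounts of at most $C_K\epsilon$.

In particular, for small $\delta$ we have $\Phi_\mu\ge\hat\rho(\mu)/2$ on the whole interval $[\mu-\Delta,\mu+\Delta]$. So $\Phi$ moves by at least $K(\delta+\epsilon M)\hat\rho/2$ in each direction. For a sufficiently large fixed $K$, this exceeds the error in the first line of Eq.~(\ref{five}). Hence $|\hat\mu-\mu|\le\Delta$, and we may evaluate $Q$ and $\hat\rho$ at $\hat\mu$.

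For $T\ge1$ we have $\hat\mu\le0$, which gives Eq.~(\ref{above}). For $T<1$ we set $b\hat\mu^{5/2}=\zeta(3)y$. Then $\Phi=\zeta(4)$ becomes Eq.~(\ref{y}), while $\hat\rho$ and Eq.~(\ref{Q}) give Eq.~(\ref{below}). This completes the proof.

\section{Analysis of the expansion peak near the transition}

Equations (\ref{above})--(\ref{below}) produce a strongly asymmetric curve. Above $T_0$ the product $\beta T$ is of order one, and it reaches only $b_0\simeq1.93$ at $T_0$. At a fixed temperature below $T_0$, $y\to\infty$ as $\delta\to0$, with $wy^{7/5}\to\frac78(1-\tau^4)$. Therefore
\begin{equation}
\lim_{\delta\to0}\beta T_0=\frac{20}{7}\,\frac{\tau^3}{1-\tau^4},\qquad 0<\tau<1.
\label{tail}
\end{equation}
This limiting curve has no free parameter, and it has a simple pole at $T_0$. At any nonzero $\delta$ the repulsion cuts the pole off.

To resolve the cutoff, put $X=(1-\tau)/w$. For bounded $y$, Eq.~(\ref{y}) gives $1-\tau=O(w)$, so all isobars collapse on a single curve:
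\begin{equation}
X\to y^{2/5}\Big(1+\frac{2y}7\Big),\qquad
w\beta T_0\to\frac52\,\frac{y^{3/5}}{(1+y)^2},\qquad
\frac\V{\V_0}\to\frac1{1+y}.
\label{scaling}
\end{equation}
The convergence is uniform for bounded $y$. For large $y$, Eq.~(\ref{below}) gives $w\beta T_0\le C(w+y^{-7/5})$, and for $\tau\ge1$ we have $w\beta T_0\le Cw$. The maximum of $\beta$ on $\theta\le\tau\le1/\theta$ is therefore determined by Eq.~(\ref{scaling}), whose only maximum is at $y=3/7$. As $\delta\to0$, its height and position obey
\begin{equation}
\beta_*T_0\simeq\frac{49}{40w}\Big(\frac37\Big)^{3/5}\simeq1.156\,\delta^{-2/5},\qquad
1-\frac{T_*}{T_0}\simeq\frac{55w}{49}\Big(\frac37\Big)^{2/5}\simeq0.510\,\delta^{2/5}.
\label{peak}
\end{equation}
Two combinations are independent of the interaction and the mass:
\begin{equation}
\beta_*\,(T_0-T_*)\to\frac{33}{56},\qquad \frac{\V_*}{\V_0}\to\frac7{10}.
\label{numbers}
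\end{equation}

So far we have not needed to know where condensation occurs. The accepted critical chemical potential is $\mu_c/T=O(\delta)$ \cite{AT}. With this value, the first line of Eq.~(\ref{five}) gives $T_c/T_0=1+O(\delta)$, and Eqs.~(\ref{above})--(\ref{below}) give $\beta T_c\to b_0$ at the transition. Since $\delta\ll\delta^{2/5}$, the peak lies inside the condensed phase. It occurs when the Thomas-Fermi core holds a fraction $y/(1+y)=3/10$ of the atoms.

For a comparison we use the numbers quoted in the text of Ref.~\cite{MPB}. The isobar $\Pi=20\times10^{-19}\ {\rm J\,s^{-3}}$ has $T_0\simeq88$~nK. With $a\simeq5.3$~nm we get $\delta\simeq8.4\times10^{-3}$ and $w\simeq0.094$. Equation (\ref{peak}) then puts the maximum at $T_*\simeq81$~nK with nothing fitted, and the apparent divergence was reported near 80~nK.

If the maximum is taken for the critical point, the reduced temperature $t_r$ on the cold side is proportional to $X-X_*$, with $X_*\simeq0.80$. The curve (\ref{scaling}) then has the apparent exponent
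\begin{equation}
-\frac{d\ln\beta}{d\ln t_r}=\Big(1-\frac{X_*}X\Big)\frac{(7y-3)(2y+7)}{14(1+y)^2}.
\label{apparent}
\end{equation}
It vanishes at the maximum and tends to 1 for large $X$. A fit can therefore return any value in between, depending on its window. At the smallest $t_r\simeq0.06$ reached in the experiment, Eq.~(\ref{apparent}) gives about $0.3$, of the same order as the reported $0.15\pm0.09$. Such a slope cannot be inserted in a hyperscaling law.

This comparison is only indicative. The exponent $\gamma$ inherited from Ref.~\cite{Seiringer} is very small, so our estimate gives no useful numerical error bar at the experimental $\delta$. Moreover $\mu/T_0\simeq0.24$ at the peak, so higher orders can be sizable. We have also not treated the corrections for finite $N$.

It remains to describe the true singularity at $T_c$. This last calculation is conditional on the scaling form of the uniform gas, which is standard but unproved. With $u=\mu-\mu_c(T)$, assume that
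\[
p=\chi(u)\,A_\pm(T)\,|u|^{2-\alpha}+p_r(u,T),\qquad -\tfrac12<\alpha<0 .
\]
Here $A_+$ refers to the normal side $u<0$, $\chi$ is a smooth cutoff equal to 1 near $u=0$, and $\mu_c$ and $A_\pm$ are smooth. The remainder $p_r$ and its $T$ derivatives are taken to be of class $C^{2+\phi}$ in $u$, with $-\alpha<\phi<1/2$, and to decay exponentially as $u\to-\infty$. We also assume that the isobar crosses the critical line with $du/dT<0$.

Write $u_\pm=\max(\pm u,0)$ and $G_k=\Gamma(k+1)/\Gamma(k+3/2)$. Up to functions that are smooth near $u=0$,
\[
I^{1/2}[\chi u_+^k]=G_k\,u_+^{k+1/2},\qquad
I^{1/2}[\chi u_-^k]=G_k\Big[\tan(\pi k)\,u_-^{k+1/2}-\frac{u_+^{k+1/2}}{\cos\pi k}\Big].
\]
For $-1<k<-1/2$ these are Euler beta integrals, and three integrations in $u$ extend them to $k=2-\alpha$. The last term is the contribution of the normal shell surrounding the condensate. By Eq.~(\ref{four}), the singular part of $\rho$ is proportional to
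\[
-A_+\tan(\pi\alpha)\,u_-^{5/2-\alpha}+\Big(A_--\frac{A_+}{\cos\pi\alpha}\Big)u_+^{5/2-\alpha},
\]
while $I^{1/2}p_r$ is of the smoother class $C^{5/2+\phi}$. Since $\Pi$ is of class $C^3$, so is $u(T)$ on the isobar. Differentiating $\ln\rho$ along it, with $t=T/T_c-1$, gives
\begin{equation}
\beta=\beta_c+\beta_1t+B_\pm|t|^{3/2-\alpha}+o(|t|^{3/2-\alpha}),\qquad
\frac{B_+}{B_-}=\frac{A_+\sin\pi\alpha}{A_-\cos\pi\alpha-A_+},
\label{ratio}
\end{equation}
where $\pm$ is the sign of $t$. The exponent is the one found for the heat capacity in Refs.~\cite{Damle,Taylor}. Equation (\ref{ratio}) adds the universal relation between the two sides. The three-dimensional XY values $\alpha=-0.0151(3)$ \cite{Campostrini} and $(1-A_+/A_-)/\alpha=4.01(5)$ \cite{Hasenbusch} give $B_+/B_-=0.82(1)$. In a dilute gas this behavior is expected only for $|t|$ of order $\delta^2$ or less \cite{Damle}, far from the peak.

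\section{Conclusion}

The global density of a harmonically trapped gas is a convex function of chemical potential and temperature. Its thermal expansion coefficient therefore cannot diverge, and it obeys the bound (\ref{bound}) at any strength of the repulsion. For the dilute Bose gas we have derived the isobars and $\beta(T)$ with errors that vanish uniformly across the transition. The $\lambda$-like shape is a finite peak, of height proportional to $(a/\lambda_0)^{-2/5}$, displaced below $T_0$ by an amount proportional to $(a/\lambda_0)^{2/5}$. Measurements with a tunable scattering length could test the collapse (\ref{scaling}) and the numbers $33/56$ and $7/10$ without resolving the critical region.

\end{document}
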